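\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\mn}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal linear recurrence relations in $Q$-systems via generalized minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex simple Lie algebra and every node $a$ of its Dynkin diagram, we determine the minimal linear recurrence relation satisfied by the characters of the Kirillov-Reshetikhin (KR) modules $W^{(a)}_m$, $m\geq 0$. Its roots are read off from the weights of a fundamental representation of the Langlands dual Lie algebra. This proves conjectures of C.-h.~Lee, including the five nodes in types $E_7$ and $E_8$ left open in his work, and shows that none of his recurrences can be shortened. The proof is uniform and uses no computer calculation. It expresses an arbitrary nowhere vanishing solution of the $Q$-system through generalized minors of the powers of one element of a possibly disconnected group. As applications, we find the minimal recurrences in all twisted affine types, and we show that in all untwisted types the $q$-characters of KR modules satisfy linear difference equations, whose minimal order we compute.
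\end{abstract}
\maketitle

\section{Introduction}
To each node $a$ of the Dynkin diagram of a complex simple Lie algebra $\g$ one attaches a sequence $W^{(a)}_m$, $m\geq 0$, of finite-dimensional modules over the quantum affine algebra $U_q(\widehat{\g})$, the Kirillov-Reshetikhin (KR) modules. Their characters $Q^{(a)}_m$ solve a system of quadratic equations, the $Q$-system. This was predicted in \cite{KR} and proved by Nakajima \cite{N} and Hernandez \cite{H1}.

Although the $Q$-system is nonlinear and couples all the nodes, each single sequence $\{Q^{(a)}_m\}_{m=0}^\infty$ was found to obey a linear recurrence relation with constant coefficients. Early results in types $A$ and $D$ are in \cite{DFK,NK}. Lee \cite[Conjectures 1.1 and 1.2]{L1} conjectured that such a relation always exists and that the minimal one factors in a particular way. He treated the first node in classical types by means of the difference $L$-operators of \cite{KOSY}, and gave tables of expected minimal orders. In \cite[Theorem 1.1]{L2} he constructed a recurrence of the conjectured shape, case by case, for all nodes other than the node $4$ of $E_7$ and the nodes $3,4,5,8$ of $E_8$. These five cases are still listed as open in \cite{L3}. The theorem of \cite{L2} gives an upper bound for the order and does not assert minimality.

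In this paper we settle both questions:
\begin{enumerate}[label=(\roman*)]
\item the recurrence exists for every $\g$ and every $a$, and is given by one formula;
\item it is minimal, so that each of its roots really contributes to $Q^{(a)}_m$.
\end{enumerate}

Our starting point is the link between $Q$-systems and Coxeter double Bruhat cells, found by Gekhtman, Shapiro and Vainshtein \cite{GSV} in type $A$ and extended by Williams \cite{W}; see also \cite{Lin}. For simply-laced $\g$, Francone and Leclerc \cite{FL} showed that generalized minors of products of elements of the Steinberg cross-section solve the $T$-system. The simply-laced cases of our Propositions \ref{prop:Q} and \ref{prop:T} are variants of their result, and we claim no novelty for them. The untwisted non-simply-laced $Q$-systems lie outside the framework of \cite{W}. We reach them through twisted Coxeter elements of a simply-laced group. The same unfolding is used for other purposes in \cite{FO,MRV}.

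A formula by minors gives some recurrence at once, by the Cayley-Hamilton theorem. The work lies in identifying the roots and in proving that none of them is superfluous. For the latter we show that a certain Hankel determinant is not identically zero on the space of all solutions. This uses a compact real form and a degeneration to the Toda lattice, where we apply a positivity argument in the spirit of Kostant \cite{Ko}. We then show that the shifts of the character solution cannot all be zeros of this determinant.

Section \ref{sec:review} collects the results that we use, and Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main} and \ref{thm:general}. In Section \ref{sec:twisted} we find the minimal recurrences in twisted types (Theorem \ref{thm:twisted}), so that all affine types are covered. In Section \ref{sec:qchar} we lift the recurrences to $q$-characters (Theorem \ref{thm:qchar}).

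\subsection*{Notation}
We write $I=\{1,\dots,r\}$ for the set of nodes, numbered as in \cite{L1,L2}, and $a\sim b$ for adjacent nodes. The simple roots, fundamental weights, weight lattice and Weyl group are $\alpha_a$, $\omega_a$, $P$ and $W$, and $\mathcal{O}(\lambda)$ is the $W$-orbit of $\lambda$. Long roots have squared length $2$. Put $t_a=2/(\alpha_a,\alpha_a)$ and $C_{ab}=(t_a\alpha_a,\alpha_b)$. A node $a$ is \emph{short} if $t_a>1$ and \emph{long} otherwise. Let $\K$ be the field of fractions of $\C[P]$.

The Langlands dual Lie algebra $\g^\vee$ has simple roots $t_a\alpha_a$ and fundamental weights $t_a\omega_a$. In this way its weights are elements of $P$, and
\begin{equation}\label{eq:coroot}
t_a\alpha_a=\sum_{b\in I}C_{ab}\,t_b\omega_b .
\end{equation}
We write $\mu\preceq\lambda$ if $\lambda-\mu\in\sum_b\Z_{\geq0}\,t_b\alpha_b$. The weights of the irreducible $\g^\vee$-module of highest weight $\lambda$ form the largest $W$-invariant set whose elements are all $\preceq\lambda$. Let $\Omega_a$ be this set for $\lambda=t_a\omega_a$.

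The shift operator $\Delta$ is given by $\Delta[x_m]=x_{m-1}$. A \emph{difference operator} is a polynomial $\mathcal{L}$ in $\Delta$ with constant term $1$, and its degree is its \emph{order}. We write $\mathcal{L}[x_m]=0$ if this equality holds for all $m$ greater than or equal to the order. We call such an $\mathcal{L}$ the \emph{minimal operator} of $\{x_m\}$ if it divides every difference operator that annihilates $x_m$ for all large $m$.

\subsection*{Statement of the main theorem}
Let $q\in\C^\times$ not be a root of unity, and let $Q^{(a)}_m\in\Z[P]$ be the character of $W^{(a)}_m$ as a $U_q(\g)$-module. Define
\[
(\Lambda_a,\Lambda'_a)=
\begin{cases}
(\Omega_a,\ \emptyset), & \text{if $t_a=1$},\\
\bigl(\mathcal{O}(\omega_a),\ \Omega_a\setminus\mathcal{O}(t_a\omega_a)\bigr), & \text{if $t_a>1$},
\end{cases}
\qquad
\ell_a=|\Lambda_a|+t_a|\Lambda'_a| .
\]

\begin{theorem}\label{thm:main}
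Let $\g$ be any complex simple Lie algebra, let $a\in I$ be any node, and put
\[
\mathcal{L}_a=\prod_{\lambda\in\Lambda_a}(1-e^{\lambda}\Delta)\prod_{\lambda\in\Lambda'_a}(1-e^{\lambda}\Delta^{t_a}).
\]
\begin{enumerate}[label=(\roman*)]
\item We have $\mathcal{L}_a[Q^{(a)}_m]=0$.
\item $\mathcal{L}_a$ is the minimal operator of $\{Q^{(a)}_m\}_{m=0}^\infty$. In particular, the least order of a linear recurrence relation for this sequence, with coefficients in any extension field of $\K$, is
\[
\ell_a=t_a|\Omega_a|-(t_a-1)|\mathcal{O}(\omega_a)| .
\]
\end{enumerate}
\end{theorem}

The same order governs the other solutions of the $Q$-system \eqref{eq:Qsys}.

\begin{theorem}\label{thm:general}
For each $a\in I$ there is a monic polynomial $\sum_{k=0}^{\ell_a}p_kx^k$, whose coefficients are Laurent polynomials in the $2r$ initial values $X^{(b)}_0,X^{(b)}_1$, such that
\[
\sum_{k=0}^{\ell_a}p_kX^{(a)}_{m+k}=0\qquad(m\geq0)
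\]
for every nowhere vanishing solution $(X^{(b)}_m)$ of the $Q$-system in a field containing $\C$. If the initial values are algebraically independent over $\C$, there is no recurrence of smaller order.
\end{theorem}

\begin{remark}
The other properties listed in \cite[Theorem 1.1]{L2} are visible from the definition. The sets $\Lambda_a$ and $\Lambda'_a$ are $W$-invariant, $t_a\Lambda_a\cap\Lambda'_a=\emptyset$, and $\omega_a\in\Lambda_a$. Moreover $\Lambda_a$ and $\Lambda_a'$ lie below $\omega_a$ and $t_a\omega_a$, respectively. The coefficients of $\mathcal{L}_a$ belong to $\Z[P]^W=\Z[Q^{(1)}_1,\dots,Q^{(r)}_1]$, and the last one is $\pm1$. Thus Theorem \ref{thm:main} proves Conjectures 1.1 and 1.2 of \cite{L1}.

Our sets agree with the tables in \cite[Appendix B]{L2}. In type $C_r$, the entries $\omega_j$ printed for $\Lambda'_a$ in the preprint version should be read as $2\omega_j$, in accordance with \cite[(7.3)]{HKOTY}.
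\end{remark}

\begin{example}
Adding up the sizes of the orbits in $\Omega_a$, we obtain the minimal orders in exceptional types. The bold entries belong to the five nodes excluded in \cite{L2,L3}.
\[
\begin{array}{c|l}
\text{type} & (\ell_1,\dots,\ell_r)\\ \hline
E_6 & (27,\ 243,\ 1063,\ 243,\ 27,\ 73)\\
E_7 & (127,\ 2899,\ 24753,\ \mathbf{6176},\ 883,\ 56,\ 632)\\
E_8 & (2401,\ 186481,\ \mathbf{3207121},\ \mathbf{763681},\ \mathbf{117361},\ 9121,\ 241,\ \mathbf{26401})\\
F_4 & (25,\ 145,\ 722,\ 74)\\
G_2 & (7,\ 27)
\end{array}
\]
For the node $r$ of $B_r$ we get $|\Omega_r|=(3^r+1)/2$ and $\ell_r=3^r-2^r+1$, as predicted in \cite[Appendix A]{L1}.
\end{example}

\section{Background}\label{sec:review}
\subsection{Linear recurrence relations}\label{sec:lin}
Let $E$ be an invertible operator on a finite-dimensional vector space, $v$ a vector and $\psi$ a linear form, and put $x_m=\psi(E^mv)$. We say that a polynomial $\sum_kp_kx^k$ \emph{annihilates} $\{x_m\}$ if $\sum_kp_kx_{m+k}=0$ for all $m\geq0$. Such polynomials form an ideal. Its monic generator $p$ is the \emph{minimal polynomial} of the sequence, and it does not change under field extension.

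The polynomial $p$ divides every polynomial that annihilates $E$, so $p(0)\neq0$. If $p'$ annihilates a tail $\{x_{n+m}\}_{m\geq0}$, then $p$ divides $x^np'$, and hence $p$ divides $p'$. Therefore the minimal operator of $\{x_m\}$ is $\Delta^{\deg p}p(\Delta^{-1})$. Finally, if a Hankel determinant $\det(x_{n+i+j})_{0\leq i,j<\ell}$ is non-zero, then $\deg p\geq\ell$.

\subsection{Kirillov-Reshetikhin modules and the $Q$-system}
For a family $X=(X^{(a)}_m)_{a\in I,m\geq0}$, put
\[
S^{(a)}_m(X)=\prod_{\substack{b\sim a\\ t_b\geq t_a}}X^{(b)}_{t_bm/t_a}\ \prod_{\substack{b\sim a\\ t_b<t_a}}\ \prod_{k=0}^{t_a-1}X^{(b)}_{\lfloor (m+k)/t_a\rfloor}.
\]
This monomial has degree $-C_{ab}$ in the variables with upper index $b\neq a$. The \emph{$Q$-system} is
\begin{equation}\label{eq:Qsys}
(X^{(a)}_m)^2-X^{(a)}_{m+1}X^{(a)}_{m-1}=S^{(a)}_m(X),\qquad a\in I,\ m\geq1 .
\end{equation}
If $(X^{(a)}_m)$ is a solution, so is $(X^{(a)}_{t_an+m})$ for each $n\geq0$. Theorem \ref{thm:main} needs only the following facts about KR modules.

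\begin{theorem}[\cite{N}, {\cite[Theorem 3.3]{H1}}]\label{thm:NH}
The characters $Q^{(a)}_m$ satisfy \eqref{eq:Qsys}, and $Q^{(a)}_0=1$. Each $e^{-m\omega_a}Q^{(a)}_m$ is a polynomial in the $e^{-\alpha_b}$ with constant term $1$. As $m\to\infty$, these polynomials converge in the ring of formal power series $\Z[[e^{-\alpha_b}]]_{b\in I}$.
\end{theorem}

We shall also use the system with constant coefficients $\beta_a$:
\begin{equation}\label{eq:Qbeta}
(X^{(a)}_m)^2-X^{(a)}_{m+1}X^{(a)}_{m-1}=\beta_a\,S^{(a)}_m(X),\qquad a\in I,\ m\geq1 .
\end{equation}

\begin{lemma}\label{lem:unique}
If two solutions of \eqref{eq:Qbeta} in a field agree for $m=0,1$, and one of them has no zero term, then they are equal.
\end{lemma}
\begin{proof}
The equation determines $X^{(a)}_{m+1}$ from terms $X^{(b)}_k$ with $(k-1)/t_b<m/t_a$. Use induction on $m/t_a$.
\end{proof}

\subsection{Unfolding and generalized minors}\label{sec:unfold}
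Put $\kappa=\max_at_a$ and $n_a=\kappa/t_a$. If $\g$ is simply-laced, let $\tilde\g=\g$ and $\sigma=1$. If $\g$ is of type $B_r$, $C_r$, $F_4$ or $G_2$, let $\tilde\g$ be of type $A_{2r-1}$, $D_{r+1}$, $E_6$ or $D_4$, respectively, and let $\sigma$ be a diagram automorphism of order $\kappa$.

The set $\tilde I$ of nodes of $\tilde\g$ splits into $\sigma$-orbits $\tilde I_a$, $a\in I$, with $|\tilde I_a|=n_a$. In particular, short nodes correspond to fixed nodes. Edges occur only between orbits $\tilde I_a$ and $\tilde I_b$ with $a\sim b$. In that case a node of $\tilde I_a$ has exactly one neighbor in $\tilde I_b$ if $t_b\geq t_a$, and is adjacent to all $\kappa$ nodes of $\tilde I_b$ if $t_b<t_a$. We regard $I$ as a subset of $\tilde I$ by choosing representatives that form a connected subdiagram.

Products over $I$ are taken in a fixed order. If $\kappa=1$ the order is arbitrary. If $\kappa>1$ the Dynkin diagram of $\g$ is a path, and we follow it from left to right starting at its short end.

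Let $e_i,f_i,h_i$ be the Chevalley generators of $\tilde\g$. The sums $\mathsf{e}_a,\mathsf{f}_a,\mathsf{h}_a$ of these over $i\in\tilde I_a$ are Chevalley generators of the fixed subalgebra $\tilde\g^\sigma$, which we identify with $\g^\vee$. A weight $\mu$ of $\tilde\g$ restricts to the weight $\sum_a\mu(\mathsf{h}_a)t_a\omega_a$ of $\g^\vee$. For $i\in\tilde I_a$, the $i$-th fundamental weight restricts to $t_a\omega_a$ and the $i$-th simple root to $t_a\alpha_a$.

Let $\tilde G$ be the simply connected group of $\tilde\g$, with maximal torus $\tilde H$ and root homomorphisms $\phi_i:SL_2\to\tilde G$. We work in $\tilde G\rtimes\langle\sigma\rangle$, where $\sigma\phi_i(M)\sigma^{-1}=\phi_{\sigma i}(M)$. Let $V_i$ be the $i$-th fundamental representation of $\tilde G$ and $v_i$ a highest weight vector. Let $v_i^*$ be the linear form that equals $1$ on $v_i$ and vanishes on the other weight spaces. For $a\in I$ we let $\sigma^{n_a}$, which fixes the node $a$, act on $V_a$ so that it fixes $v_a$.

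The \emph{principal generalized minors} are the functions $\mn{g}_i=v_i^*(gv_i)$. We have $\mn{\sigma(g)}_{\sigma i}=\mn{g}_i$. For $j\neq i$ the group $\phi_j(SL_2)$ fixes both $v_i$ and $v_i^*$.

\begin{lemma}\label{lem:FZ}
For $Y\in\tilde G$ and $M,M'\in SL_2$ we have
\[
\mn{\phi_i(M)Y}_i\,\mn{Y\phi_i(M')}_i-\mn{\phi_i(M)Y\phi_i(M')}_i\,\mn{Y}_i=-M_{12}M'_{21}\prod_{j\sim i}\mn{Y}_j .
\]
\end{lemma}
\begin{proof}
The vector $v_i\wedge f_iv_i$ is a highest weight vector, and its weight is the sum of the fundamental weights at the neighbors of $i$. Hence
\[
\mn{Y}_i\mn{e_iYf_i}_i-\mn{e_iY}_i\mn{Yf_i}_i=\prod_{j\sim i}\mn{Y}_j ,
\]
which is a case of \cite[Theorem 1.17]{FZ}. Now substitute $\phi_i(M')v_i=M'_{11}v_i+M'_{21}f_iv_i$ and $v_i^*\phi_i(M)=M_{11}v_i^*+M_{12}v_i^*e_i$ in the left-hand side of the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We solve the $Q$-system by minors in Section \ref{sec:matrix}. We bound the order of the recurrence from above in Section \ref{sec:upper}, and from below, for a generic solution, in Section \ref{sec:lower}. In Section \ref{sec:limit} we pass to the characters.

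\subsection{A matrix solution of the $Q$-system}\label{sec:matrix}
For $\bM=(M_a)_{a\in I}\in SL_2^{I}$ define
\[
g=\prod_{a\in I}\phi_a(M_a),\qquad A=g\sigma,\qquad E_a=A^{n_a}|_{V_a},\qquad D^{(a)}_m=v_a^*(E_a^mv_a).
\]

\begin{proposition}\label{prop:Q}
The family $(D^{(a)}_m)$ satisfies \eqref{eq:Qbeta} with $\beta_a=-(M_a)_{12}(M_a)_{21}$. Moreover $D^{(a)}_0=1$ and $D^{(a)}_1=(M_a)_{11}$.
\end{proposition}
\begin{proof}
Consider the infinite word $g\,\sigma(g)\,\sigma^2(g)\cdots$. Its $k$-th \emph{block} $\sigma^k(g)$, $k\geq0$, consists of the factors $\phi_{\sigma^kb}(M_b)$, $b\in I$. We say that a factor $\phi_i(\cdot)$ has \emph{type} $i$. A \emph{segment} is a product of consecutive factors. Each type $i\in\tilde I_a$ occurs exactly once in any $n_a$ consecutive blocks, and $D^{(a)}_m$ is the minor $\mn{\cdot}_a$ of the product of the first $n_am$ blocks.

We claim that $\mn{Y}_i=D^{(a)}_m$ for any segment $Y$ with exactly $m$ factors of type $i\in\tilde I_a$. If $m=0$, both sides are $1$. Otherwise, deleting the factors before the first and after the last factor of type $i$ does not change $\mn{Y}_i$. If the first one lies in block $k$, then $i=\sigma^ka$. Applying $\sigma^{-k}$ gives the segment that runs from the first to the $m$-th factor of type $a$ in the word. The same deletion turns the product of the first $n_am$ blocks into this segment, which proves the claim. In particular $D^{(a)}_1=(M_a)_{11}$.

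Now let $Y$ be the segment strictly between the first and the $(m+1)$-th factor of type $a$, and apply Lemma \ref{lem:FZ} with $i=a$ and $M=M'=M_a$. The left-hand side is $(D^{(a)}_m)^2-D^{(a)}_{m+1}D^{(a)}_{m-1}$. For $b\sim a$, the segment $Y$ contains $n_am$ factors with types in $\tilde I_b$, and these types run cyclically through $\tilde I_b$. If $t_b\geq t_a$, the unique neighbor of $a$ in $\tilde I_b$ occurs $n_am/n_b=t_bm/t_a$ times. If $t_b<t_a$, then $n_a=1$, and the $t_a$ neighbors of $a$ in $\tilde I_b$ occur $\lfloor(m+k)/t_a\rfloor$ times, $k=0,\dots,t_a-1$, in some order. So the right-hand side is $\beta_aS^{(a)}_m(D)$.
\end{proof}

Let $R=\C[z_a^{\pm1},\beta_a]_{a\in I}$. We write $E_a(z,\beta)$ and $D^{(a)}_m(z,\beta)$ for the results of substituting
\begin{equation}\label{eq:section}
M_a=\begin{pmatrix}z_a&-\beta_a\\ 1&(1-\beta_a)/z_a\end{pmatrix}\in SL_2(R).
\end{equation}

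\begin{corollary}\label{cor:sol}
Every nowhere vanishing solution of \eqref{eq:Qsys} in a field containing $\C$ is given by
\[
X^{(a)}_m=X^{(a)}_0D^{(a)}_m(z,\beta),\qquad\text{where}\quad z_a=X^{(a)}_1/X^{(a)}_0,\quad \beta_a=\prod_{b\in I}(X^{(b)}_0)^{-C_{ab}} .
\]
\end{corollary}
\begin{proof}
The family $X^{(a)}_m/X^{(a)}_0$ satisfies \eqref{eq:Qbeta} with these $\beta_a$. Apply Proposition \ref{prop:Q} and Lemma \ref{lem:unique}.
\end{proof}

\subsection{The eigenvalues}\label{sec:upper}
Fix $a\in I$ and abbreviate $V=V_a$, $v=v_a$. For $\zeta^{t_a}=1$, let $V^\zeta$ be the $\zeta$-eigenspace of $\sigma^{n_a}$ in $V$. It is a $\g^\vee$-module, and $V=\bigoplus_\zeta V^\zeta$. Unless stated otherwise, weights are taken with respect to $\g^\vee$. The space $V$ is spanned by the \emph{monomials} $f_{i_k}\cdots f_{i_1}v$ and is graded by their length $k$, which we call \emph{depth}.

When $a$ is short, let $a=a_1,a_2,\dots,a_d$ be the path from $a$ to the nearest long node $a_d$, and put
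\[
\gamma=\sum_{k=1}^dt_{a_k}\alpha_{a_k},\qquad w_k=f_{a_k}\cdots f_{a_1}v\quad(0\leq k\leq d).
\]
The vectors $\sigma^jw_d$, $0\leq j<\kappa$, are extremal vectors of distinct $\tilde\g$-weights, so they are linearly independent. Put $u_1=v$. For $\zeta\neq1$, let $u_\zeta\neq0$ be the component of $w_d$ in $V^\zeta$.

\begin{lemma}\label{lem:weights}
Each $u_\zeta$ is a highest weight vector for $\g^\vee$, and the submodule that it generates has the same set of weights as $V^\zeta$. This set is $\Omega_a$ if $\zeta=1$ and $\Lambda'_a$ if $\zeta\neq1$. For $\zeta\neq1$, the part of $V^\zeta$ of depth at most $d$ is $\C u_\zeta$.
\end{lemma}
\begin{proof}
The weights of $V^1$ form a $W$-invariant set and are $\preceq t_a\omega_a$, the weight of $v$. This settles the case $\zeta=1$.

Suppose that $a$ is short. In a non-zero monomial we have $i_1=a$, and each later index is equal or adjacent to an earlier one. So the non-zero monomials are of two kinds.

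In a monomial of the first kind all indices are fixed by $\sigma$, and then the monomial is fixed by $\sigma$. The fixed nodes form a diagram of type $A$, whose fundamental representations are minuscule. Hence the weight of such a monomial lies in $\mathcal{O}(t_a\omega_a)$.

In a monomial of the second kind the indices include $a_1,\dots,a_{d-1}$ and a node of $\tilde I_{a_d}$. Its weight is $\preceq t_a\omega_a-\gamma$ and its depth is at least $d$. If the depth equals $d$, the monomial is one of the $\sigma^jw_d$.

Let $\zeta\neq1$. Then $V^\zeta$ is spanned by components of monomials of the second kind. This gives the last assertion, and shows that $u_\zeta$ is a highest weight vector of weight $t_a\omega_a-\gamma$ and that all weights of $V^\zeta$ are $\preceq t_a\omega_a-\gamma$. So the weights of $V^\zeta$, and those of the submodule generated by $u_\zeta$, both form the largest $W$-invariant set below $t_a\omega_a-\gamma$. This set lies in $\Omega_a$ and does not contain $t_a\omega_a$, so it lies in $\Lambda'_a$. Conversely, $\Lambda'_a$ is $W$-invariant, and each of its elements is the weight of a monomial of the second kind. Hence the two sets are equal.
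\end{proof}

In particular, there are exactly $|\Omega_a|+(t_a-1)|\Lambda_a'|=\ell_a$ pairs $(\zeta,\lambda)$ such that $\lambda$ is a weight of $V^\zeta$. We write $e^\omega$ for the point $(e^{\omega_b})_{b\in I}$ of $\K^I$.

\begin{proposition}\label{prop:upper}
\begin{enumerate}[label=(\roman*)]
\item For every $A\in\tilde G\sigma$, the minimal polynomial of $A^{n_a}$ on $V_a$ has degree at most $\ell_a$.
\item There is a monic polynomial $\Pi_a(x;z,\beta)\in R[x]$ of degree $\ell_a$ that annihilates $E_a(z,\beta)$, and
\[
\Pi_a(x;e^\omega,0)=\prod_{\lambda\in\Lambda_a}(x-e^\lambda)\prod_{\lambda\in\Lambda'_a}(x^{t_a}-e^\lambda).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The torus $\tilde H$ is a product of copies of the multiplicative group, indexed by $\tilde I$ and permuted by $\sigma$. Let $s\in\tilde H$, and let $y_b$ be the product of its coordinates over $\tilde I_b$. Choose $x_b$ with $x_b^{n_b}=y_b$. Then $s\sigma$ is conjugate under $\tilde H$ to $s'\sigma$, where $s'$ has the coordinate $x_b$ at every node of $\tilde I_b$. As $s'$ commutes with $\sigma$, the operator $(s'\sigma)^{n_a}$ acts on the $\lambda$-weight space of $V^\zeta$ by the scalar
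\begin{equation}\label{eq:eigen}
\zeta\prod_{b\in I}x_b^{\,n_a\lambda(\mathsf{h}_b)} .
\end{equation}
So $(s\sigma)^{n_a}$ is diagonalizable on $V$, with at most $\ell_a$ distinct eigenvalues.

The map $\tilde G\times\tilde H\to\tilde G\sigma$, $(y,s)\mapsto ys\sigma y^{-1}$, is dominant. Indeed, let $s$ be the exponential of a real, regular dominant, $\sigma$-fixed element of the Cartan subalgebra. Then $1-\mathrm{Ad}(s\sigma)$ is invertible on the sum of the root spaces, so the differential at $(1,s)$ is surjective. The linear dependence of the powers $0,1,\dots,\ell_a$ of an operator is a Zariski closed condition. This proves (i).

Let $\Pi_a$ be the minimal polynomial of $E_a(z,\beta)$ over the field of fractions of $R$. Its degree is at most $\ell_a$ by (i). It is a monic factor of the characteristic polynomial and $R$ is factorial, so $\Pi_a\in R[x]$.

At $(z,\beta)=(e^\omega,0)$ the matrices \eqref{eq:section} are lower triangular. Hence $E_a(e^\omega,0)$ preserves the filtration by depth and has the same eigenvalues as $(s\sigma)^{n_a}$, where $y_b=e^{\omega_b}$. Taking $x_b=e^{t_b\omega_b/\kappa}$ in an algebraic closure of $\K$, the scalars \eqref{eq:eigen} become $\zeta e^{\lambda/t_a}$. By Lemma \ref{lem:weights} these are $\ell_a$ distinct elements, and they are the roots of the product in (ii). They are also roots of $\Pi_a(x;e^\omega,0)$. This proves (ii).
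\end{proof}

\subsection{Non-vanishing of a Hankel determinant}\label{sec:lower}
The next lemma is a form of the positivity that underlies the solution of the Toda lattice in \cite{Ko}.

\begin{lemma}\label{lem:toda}
Let $U$ be a finite-dimensional irreducible $\g^\vee$-module with highest weight vector $u$. Let $h\in\sum_b\R\mathsf{h}_b$ be regular dominant, and put $Z=h+\sum_bt_b\mathsf{f}_b$. If a polynomial $p$ satisfies $p(Z)u=0$, then $p(\mu(h))=0$ for every weight $\mu$ of $U$.
\end{lemma}
\begin{proof}
The highest weight of $U$ is the restriction of a dominant weight of $\tilde\g$. So $U$ is the $\g^\vee$-submodule generated by the highest weight vector $u$ of an irreducible $\tilde\g$-module. Since $\tilde\g$ is simply-laced, the canonical basis of that module contains $u$, and every $f_i$ has non-negative matrix entries in it \cite[Theorem 22.1.7]{Lu}. Let $\theta$ be the sum of the coordinates in this basis. Then $\theta$ is positive on every non-zero vector of the form $\mathsf{f}_{b_k}\cdots\mathsf{f}_{b_1}u$.

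Fix $\mu$ and put $F=\sum_bt_b\mathsf{f}_b$. Define a linear form $\psi$ on $U$ as follows. It equals $\theta$ on $U_\mu$, and it vanishes on $U_{\mu'}$ unless $\mu'\succeq\mu$. On $U_{\mu+\nu}$, with $\nu\succeq0$ and $\nu\neq0$, it is given recursively by
\[
\psi(w)=-\nu(h)^{-1}\psi(Fw).
\]
Then $\psi\circ Z=\mu(h)\psi$. Let $k$ be the depth of $U_\mu$. Since $\nu(h)>0$, the number $(-1)^k\psi(u)$ is a linear combination, with positive coefficients, of the values of $\theta$ on all the vectors $\mathsf{f}_{b_k}\cdots\mathsf{f}_{b_1}u$ of weight $\mu$. These vectors span $U_\mu$, so $\psi(u)\neq0$. Finally, $0=\psi(p(Z)u)=p(\mu(h))\psi(u)$.
\end{proof}

\begin{lemma}\label{lem:krylov}
For $\bM$ in a non-empty Zariski open subset of $SL_2(\C)^I$, the vectors $v,E_av,\dots,E_a^{\ell_a-1}v$ are linearly independent.
\end{lemma}
\begin{proof}
It suffices to find one such $\bM$ over the field $\C((\epsilon))$. Choose $c_b\in\R$ so that $h=\sum_bt_bc_b\mathsf{h}_b$ is regular dominant and separates the elements of $\Omega_a$. Take
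\[
M_b=\exp\epsilon\begin{pmatrix}c_b&0\\1&-c_b\end{pmatrix},\qquad\text{so that}\qquad A=\prod_{b\in I}\exp\bigl(\epsilon(f_b+c_bh_b)\bigr)\,\sigma .
\]
Then $E_a=\sigma^{n_a}+O(\epsilon)$ and $E_a^{t_a}=A^\kappa=1+\epsilon Z+O(\epsilon^2)$, where $Z=h+\sum_bt_b\mathsf{f}_b$.

Let $\mathcal{K}$ be the $\C((\epsilon))$-span of the vectors $E_a^kv$, $k\geq0$. Let $\mathcal{K}_0\subseteq V$ be the space of constant terms of the elements of $\mathcal{K}\cap V[[\epsilon]]$. Then $\dim\mathcal{K}\geq\dim_\C\mathcal{K}_0$, and it is enough to show that $\dim\mathcal{K}_0\geq\ell_a$. The space $\mathcal{K}_0$ is stable under the constant terms of $E_a$ and of $(E_a^{t_a}-1)/\epsilon$, that is, under $\sigma^{n_a}$ and $Z$. In particular it is the direct sum of its intersections with the $V^\zeta$. We claim that it contains every $u_\zeta$. Granting this, Lemmas \ref{lem:weights} and \ref{lem:toda} show that $\dim(\mathcal{K}_0\cap V^\zeta)$ is at least the number of weights of $V^\zeta$, and these numbers add up to $\ell_a$.

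Clearly $u_1=v\in\mathcal{K}_0$. Let $a$ be short, so that $E_a=A$, and consider $(A-1)^dv\in\mathcal{K}$. Let $\delta$ be the operator that multiplies vectors of depth $k$ by $\epsilon^k$. Then
\[
(A-1)^dv=\delta\,(A'-1)^dv,\qquad\text{where}\quad A'=\prod_{b\in I}\exp(f_b+\epsilon c_bh_b)\,\sigma .
\]
So the component of depth $k$ is divisible by $\epsilon^k$. The components of depth less than $d$ are divisible by $\epsilon^d$ as well. Indeed, by Lemma \ref{lem:weights}, $\sigma$ acts trivially on the quotient of $V$ by the vectors of depth at least $d$, so $A-1$ is divisible by $\epsilon$ there.

Hence $\epsilon^{-d}(A-1)^dv$ lies in $V[[\epsilon]]$. Its constant term $\hat w\in\mathcal{K}_0$ has no components of depth greater than $d$. Its component of depth $d$ is that of $(A'_0-1)^dv$, where $A'_0=\prod_b\exp(f_b)\,\sigma$.

Now pass to the quotient of $V$ by the weight spaces whose weights are not $\succeq t_a\omega_a-\gamma$. This quotient has the basis $w_0,\dots,w_{d-1},\ \sigma^jw_d\ (0\leq j<\kappa)$. On it, $f_{a_k}$ sends $w_{k-1}$ to $w_k$ and kills the other basis vectors, while the remaining $f_b$, $b\in I$, act as zero. By our ordering of $I$, the product $\prod_b\exp(f_b)$ acts as $1+f_{a_1}+\dots+f_{a_d}$. Thus $(A'_0-1)w_{k-1}=w_k$ for $1\leq k\leq d$, and the component of $\hat w$ of weight $t_a\omega_a-\gamma$ is $w_d$. By the last assertion of Lemma \ref{lem:weights}, the component of $\hat w$ in $V^\zeta$ is $u_\zeta$ for each $\zeta\neq1$. This proves the claim.
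\end{proof}

\begin{proposition}\label{prop:hankel}
The element $\mathcal{H}_a(z,\beta)=\det\bigl(D^{(a)}_{i+j}(z,\beta)\bigr)_{0\leq i,j<\ell_a}$ of $R$ is non-zero.
\end{proposition}
\begin{proof}
As $SU(2)^I$ is Zariski dense in $SL_2(\C)^I$, the conclusion of Lemma \ref{lem:krylov} holds for some $\bM\in SU(2)^I$. The compact form of $\tilde G$ generated by the $\phi_i(SU(2))$ is stable under $\sigma$. So $V$ has a positive definite Hermitian form that is invariant under this compact form and under $\sigma^{n_a}$. We normalize it by $\|v\|=1$. Then $v^*_a=(\,\cdot\,,v)$, and $E_a$ is unitary.

Write $v=\sum_jy_j$, where the $y_j$ are non-zero eigenvectors of $E_a$ with distinct eigenvalues $\xi_j$. There are exactly $\ell_a$ terms, by Lemma \ref{lem:krylov} and Proposition \ref{prop:upper}(i). The $y_j$ are orthogonal, so $D^{(a)}_m=\sum_j\|y_j\|^2\xi_j^m$ and
\[
\det\bigl(D^{(a)}_{i+j}\bigr)_{0\leq i,j<\ell_a}=\prod_j\|y_j\|^2\prod_{j<k}(\xi_j-\xi_k)^2\neq0 .
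\]
Hence this determinant is a non-zero function on $SL_2^I$.

Each $D^{(b)}_m$ is also a non-zero function on $SL_2^I$, since it equals $1$ at the identity. By Proposition \ref{prop:Q} and Lemma \ref{lem:unique}, applied in the function field of $SL_2^I$, it is obtained from $D^{(b)}_m(z,\beta)$ by the substitution $z_c=(M_c)_{11}$, $\beta_c=-(M_c)_{12}(M_c)_{21}$. Therefore $\mathcal{H}_a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take the polynomial $\Pi_a(x;z,\beta)$, with $z$ and $\beta$ as in Corollary \ref{cor:sol}. It annihilates $\{X^{(a)}_m\}$ by Proposition \ref{prop:upper}. If the initial values are algebraically independent, so are the $z_b$ and $\beta_b$, because the Cartan matrix is invertible. Then $\mathcal{H}_a(z,\beta)\neq0$, and the minimal polynomial has degree at least $\ell_a$.
\end{proof}

\subsection{The character solution}\label{sec:limit}
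Choose a linear form $\eta:P\otimes\R\to\R$ that is injective on $P$ and positive on the simple roots. For $0\neq f=\sum c_\lambda e^\lambda\in\C[P]$, put
\[
|f|=\exp\max\{\eta(\lambda):c_\lambda\neq0\}.
\]
This extends to a non-archimedean absolute value on $\K$. By Theorem \ref{thm:NH},
\begin{equation}\label{eq:asym}
|Q^{(b)}_m|=|e^{m\omega_b}|,\qquad\lim_{m\to\infty}Q^{(b)}_{m+1}/Q^{(b)}_m=e^{\omega_b}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq0$, apply Corollary \ref{cor:sol} to the solution $(Q^{(b)}_{t_bn+m})$. We get
\begin{equation}\label{eq:shift}
Q^{(a)}_{t_an+m}=Q^{(a)}_{t_an}\,D^{(a)}_m\bigl(z(n),\beta(n)\bigr),
\end{equation}
where $z_b(n)=Q^{(b)}_{t_bn+1}/Q^{(b)}_{t_bn}$ and $\beta_b(n)=\prod_c(Q^{(c)}_{t_cn})^{-C_{bc}}$. By \eqref{eq:asym} and \eqref{eq:coroot},
\begin{equation}\label{eq:rates}
z(n)\to e^\omega,\qquad |\beta_b(n)|=\exp\bigl(-n\,\eta(t_b\alpha_b)\bigr)\to0 .
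\end{equation}
The case $n=0$ of \eqref{eq:shift} shows that Section \ref{sec:lin} applies to $\{Q^{(a)}_m\}$. Let $p\in\K[x]$ be its minimal polynomial.

By \eqref{eq:shift}, the polynomial $\Pi_a(x;z(n),\beta(n))$ annihilates a tail of the sequence, so it is divisible by $p$. The remainder of a polynomial of degree $\ell_a$ on division by $p$ depends linearly, and hence continuously, on its coefficients. Letting $n\to\infty$, we find that $p$ divides $\Pi_a(x;e^\omega,0)$.

Next write
\[
\mathcal{H}_a=\sum_{\mathbf{k}}H_{\mathbf{k}}(z)\prod_b\beta_b^{k_b},
\]
where the $H_{\mathbf{k}}$ are non-zero Laurent polynomials and $\mathbf{k}$ runs over a finite set. This set is non-empty by Proposition \ref{prop:hankel}. The $e^{\omega_b}$ are algebraically independent, so $H_{\mathbf{k}}(e^\omega)\neq0$. By \eqref{eq:rates}, for large $n$ the $\mathbf{k}$-th term of $\mathcal{H}_a(z(n),\beta(n))$ has absolute value
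\[
|H_{\mathbf{k}}(e^\omega)|\,\exp\Bigl(-n\,\eta\bigl(\textstyle\sum_bk_bt_b\alpha_b\bigr)\Bigr).
\]
The numbers $\eta(\sum_bk_bt_b\alpha_b)$ are pairwise distinct. So for large $n$ one term is strictly larger than all the others, and $\mathcal{H}_a(z(n),\beta(n))\neq0$. By \eqref{eq:shift}, the determinant $\det(Q^{(a)}_{t_an+i+j})_{0\leq i,j<\ell_a}$ is non-zero, and hence $\deg p\geq\ell_a$.

We conclude that $p=\Pi_a(x;e^\omega,0)$. By Proposition \ref{prop:upper}(ii), the minimal operator is $\mathcal{L}_a$.
\end{proof}

\subsection{Some remarks}
The case $n=0$ of \eqref{eq:shift} gives the generating function in closed form:
\[
\sum_{m=0}^\infty Q^{(a)}_mx^m=v_a^*\bigl((1-xE_a)^{-1}v_a\bigr),\qquad\text{with}\quad M_b=\begin{pmatrix}Q^{(b)}_1&-1\\1&0\end{pmatrix}.
\]
By Theorem \ref{thm:main}, its denominator in lowest terms is $\mathcal{L}_a$ with $\Delta$ replaced by $x$.

Under the specialization $e^\lambda\mapsto1$, the operator $\mathcal{L}_a$ becomes a divisor of a power of $1-\Delta^{t_a}$. So $\dim W^{(a)}_m$ is a quasipolynomial in $m$ of period dividing $t_a$. This was shown in \cite{L2}, with the help of a computer in types $E_7$ and $E_8$.

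\section{Application (I): twisted types}\label{sec:twisted}
In this section $\g$ is simply-laced, so that $\tilde\g=\g$, $\sigma=1$ and $n_a=t_a=1$. Let $\tau\neq1$ be a diagram automorphism of $\g$. We allow type $A_{2n}$. The lattice $\bar P=P/(1-\tau)P$ is the character lattice of the torus $\tilde H^\tau$. We indicate images under $P\to\bar P$ by a bar. As $b$ runs over representatives of the $\tau$-orbits, the $\bar\omega_b$ form a basis of $\bar P$ and the $\bar\alpha_b$ are linearly independent.

Hernandez \cite{H2} proved that the characters of the KR modules over the twisted quantum affine algebra attached to $(\g,\tau)$ are obtained from those over $U_q(\widehat\g)$ by folding. That is, they are the elements $\bar Q^{(a)}_m\in\Z[\bar P]$.

Distinct weights in $\Omega_a$ may have the same image in $\bar P$. So the image of $\mathcal{L}_a$ usually has multiple roots, and the contributions of colliding roots might cancel. The next theorem shows that each root survives exactly once. Let $\bar\Omega_a\subset\bar P$ be the image of $\Omega_a$, taken without multiplicities.

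\begin{theorem}\label{thm:twisted}
For every twisted type and every node $a$, the minimal operator of $\{\bar Q^{(a)}_m\}_{m=0}^\infty$ is
\[
\prod_{\lambda\in\bar\Omega_a}(1-e^\lambda\Delta).
\]
\end{theorem}
\begin{proof}
We repeat Section \ref{sec:proof} on the subgroup $\mathcal{M}\subset SL_2^I$ defined by $M_{\tau b}=M_b$. We replace $\ell_a$ by $\bar\ell=|\bar\Omega_a|$, and $R$ by the ring $\bar R$ obtained by setting $z_{\tau b}=z_b$ and $\beta_{\tau b}=\beta_b$.

\emph{Upper bound.} We claim that the minimal polynomial of $E_a$ has degree at most $\bar\ell$ for every $\bM\in\mathcal{M}$. The elements $A$ and $\tau(A)$ are products of the same factors $\phi_b(M_b)$ in two different orders. The Dynkin diagram is a tree, and factors at non-adjacent nodes commute. So $A$ and $\tau(A)$ are conjugate, by the lemma that gives the conjugacy of Coxeter elements \cite[Ch.~V, \S6, Lemma 1]{B}.

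Let $s_0\in\tilde H^\tau$ be the exponential of a real, regular dominant, $\tau$-fixed element. It is the value of $A$ at a point $\bM_0\in\mathcal{M}$ with diagonal entries. Choose a $\tau$-stable neighborhood $U$ of $s_0$ in $\tilde H$ that is disjoint from $w(U)$ for all $1\neq w\in W$. The conjugation map $\tilde G\times\tilde H\to\tilde G$ is a submersion at $(1,s_0)$. So for $\bM$ near $\bM_0$, the element $A$ is conjugate to some $s\in U$. Then $\tau(s)\in U$ is conjugate to $s$, hence lies in the $W$-orbit of $s$, and so $\tau(s)=s$. Thus $E_a$ is diagonalizable with at most $\bar\ell$ distinct eigenvalues. The claim is a Zariski closed condition and $\mathcal{M}$ is irreducible, so the claim follows.

As in Proposition \ref{prop:upper}(ii), we obtain a monic polynomial of degree $\bar\ell$ in $\bar R[x]$ that annihilates $E_a(z,\beta)$. At $z_b=e^{\bar\omega_b}$, $\beta=0$, it equals $\prod_{\lambda\in\bar\Omega_a}(x-e^\lambda)$.

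\emph{Lower bound.} In the proof of Lemma \ref{lem:krylov}, choose $c_{\tau b}=c_b$, with $h$ regular dominant and separating the elements of $\bar\Omega_a$. The space $\mathcal{K}_0$ contains $v$ and is stable under $Z$. So $\dim\mathcal{K}_0\geq\bar\ell$ by Lemma \ref{lem:toda}. Since $\mathcal{M}\cap SU(2)^I$ is Zariski dense in $\mathcal{M}$, the proof of Proposition \ref{prop:hankel} shows that the Hankel determinant of size $\bar\ell$ is non-zero in $\bar R$.

\emph{The characters.} The family $(\bar Q^{(b)}_m)$ is a nowhere vanishing solution of \eqref{eq:Qsys}. It satisfies $\bar Q^{(\tau b)}_m=\bar Q^{(b)}_m$, because twisting by $\tau$ permutes the KR modules accordingly. Take $\eta$ injective on $\bar P$ and positive on the $\bar\alpha_b$. Then \eqref{eq:asym}--\eqref{eq:rates} hold with bars, and the points $(z(n),\beta(n))$ are $\tau$-invariant. The $e^{\bar\omega_b}$ attached to distinct orbits are algebraically independent, and the corresponding $\bar\alpha_b$ are linearly independent. So the argument of Section \ref{sec:limit} applies without change.
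\end{proof}

\section{Application (II): difference equations for $q$-characters}\label{sec:qchar}
We return to an arbitrary $\g$. It is suggested in \cite{L1} that the recurrences should reflect linear difference equations for $q$-characters, like the ones known for the first node in classical types \cite{KOSY}. We show that such equations exist for all nodes.

For $p\in\Z$, let $T^{(a)}_m(p)$ be the $q$-character of the KR module with highest monomial $\prod_{k=0}^{m-1}Y_{a,q^{p+2n_ak}}$. The $T^{(a)}_1(p)$ are algebraically independent \cite{FR}. Let $\mathcal{R}$ be the polynomial ring that they generate over $\C$, and $\mathcal{F}$ its field of fractions. By \cite[Theorem 3.4]{H1} we have the \emph{$T$-system}
\begin{multline}\label{eq:Tsys}
T^{(a)}_m(p)\,T^{(a)}_m(p+2n_a)-T^{(a)}_{m+1}(p)\,T^{(a)}_{m-1}(p+2n_a)\\
=\prod_{\substack{b\sim a\\t_b\geq t_a}}T^{(b)}_{t_bm/t_a}(p+n_b)\ \prod_{\substack{b\sim a\\t_b<t_a}}\ \prod_{l=0}^{t_a-1}T^{(b)}_{\lceil(m-l)/t_a\rceil}(p+1+2l).
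\end{multline}

\begin{theorem}\label{thm:qchar}
Let $a\in I$, $p\in\Z$ and $N=\dim V_a$. There exist $c_0,\dots,c_N\in\mathcal{R}$, not all zero and independent of $m$, such that
\begin{equation}\label{eq:TT}
\sum_{k=0}^Nc_k\,T^{(a)}_{m-k}(p+2n_ak)=0\qquad\text{for all }m\geq N .
\end{equation}
If $N<\dim V_a$, no non-trivial relation of this form holds, even for all large $m$ only.
\end{theorem}

For example, the minimal order is $2r+2$ for the first node of $C_r$, which is the order of the $L$-operator in \cite{KOSY}. The minimal orders are $(27,351,2925,78)$ in type $F_4$ and $(8,28)$ in type $G_2$. For the adjoint node of $E_8$ the order is $248$, while it is $241$ for ordinary characters.

Choose integers $p_b$ with $p_a=p$, such that $p_c=p_b+n_b$ whenever $b\sim c$ and $b$ precedes $c$ in the order of $I$. This is possible since the diagram is a tree. Consider the doubly infinite word with blocks
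\[
g_k=\prod_{b\in I}\phi_{\sigma^kb}\begin{pmatrix}T^{(b)}_1(p_b+2k)&-1\\1&0\end{pmatrix},\qquad k\in\Z .
\]
We call $p_b+2k$ the \emph{parameter} of the factor of type $\sigma^kb$ in $g_k$.

\begin{proposition}\label{prop:T}
Let $Y$ be a segment with exactly $m\geq1$ factors of type $i\in\tilde I_b$, the first of which has parameter $p'$. Then $\mn{Y}_i=T^{(b)}_m(p')$.
\end{proposition}
\begin{proof}
As in Proposition \ref{prop:Q}, the minor $\mn{Y}_i$ depends only on $(b,m,p')$. It equals $T^{(b)}_1(p')$ for $m=1$. The next factor of type $i$ has parameter $p'+2n_b$. Let $c\sim b$, and look at the factors that follow the factor of type $i$ with parameter $p'$, which lies in a block $g_k$.

Suppose that $t_c\geq t_b$, and let $j$ be the neighbor of $i$ in $\tilde I_c$. If $b$ precedes $c$, then $n_b=n_c$ and the first factor of type $j$ lies in $g_k$. If $c$ precedes $b$, it lies in $g_{k+n_c}$. In both cases its parameter is $p'+n_c$.

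Suppose that $t_c<t_b$. Then $b$ precedes $c$, and the neighbors of $i$ in $\tilde I_c$ first occur in the blocks $g_{k+l}$, $0\leq l<t_b$, with parameters $p'+1+2l$. The $l$-th of them occurs $\lceil(m-l)/t_b\rceil$ times in the blocks $g_k,\dots,g_{k+m-1}$.

Lemma \ref{lem:FZ}, with the count of factors made in Proposition \ref{prop:Q}, now shows that the minors satisfy \eqref{eq:Tsys}. The $q$-characters are non-zero, so the induction of Lemma \ref{lem:unique} completes the proof.
\end{proof}

Let $B_k=g_{n_ak}\cdots g_{n_a(k+1)-1}$, and define $G_k$, $k\in\Z$, by $G_0=1$ and $G_{k+1}=G_kB_k$. Put $\psi_k=v_a^*G_k^{-1}$ and $y_m=G_mv_a$. By Proposition \ref{prop:T},
\begin{equation}\label{eq:pair}
T^{(a)}_{m-k}(p+2n_ak)=\mn{B_k\cdots B_{m-1}}_a=\psi_k(y_m),\qquad k\leq m .
\end{equation}

\begin{lemma}\label{lem:span}
For any $m_0$, the vectors $y_m$, $m\geq m_0$, span $V_a\otimes\mathcal{F}$. The linear forms $\psi_k$, $k\leq0$, span its dual.
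\end{lemma}
\begin{proof}
Let $\tilde B\subset\tilde G$ be the upper Borel subgroup, and let $P_i\supset\tilde B$ be the minimal parabolic subgroup at $i$. The union of the cosets $\phi_i\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)\tilde B$, $x\in\C$, is dense in $P_i$. So if $U\subseteq V_a$ is a $\tilde B$-stable subspace, the subspaces $\phi_i\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)U$ together span the $P_i$-submodule generated by $U$.

Apply this repeatedly, starting from $U=\C v_a$. All types occur in any $\kappa$ consecutive blocks, and $V_a$ is irreducible. So the dimension increases within every $\kappa$ blocks until $U=V_a$. Hence, if $m-k$ is large, the vectors $B_k\cdots B_{m-1}v_a$ span $V_a$ as their variables range over $\C$.

Suppose that a linear form $\psi$ over $\mathcal{F}$ kills $y_m$ for all $m\geq m_0$. It involves finitely many variables. So for large $k$, the form $\psi G_k$ involves none of the variables in $B_k,B_{k+1},\dots$. It kills $B_k\cdots B_{m-1}v_a$ for all large $m$. Specializing those variables to complex numbers, we get $\psi G_k=0$, and hence $\psi=0$.

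For $k<0$ we have $\psi_k=v_a^*B_k\cdots B_{-1}$. The second assertion follows from the same argument applied to the transposed matrices $\left(\begin{smallmatrix}x&1\\-1&0\end{smallmatrix}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qchar}]
If $N=\dim V_a$, the forms $\psi_0,\dots,\psi_N$ are linearly dependent over $\mathcal{F}$. Clearing denominators and using \eqref{eq:pair}, we obtain \eqref{eq:TT}.

Conversely, suppose that a non-trivial relation \eqref{eq:TT} holds for some $N$ and all large $m$. After shifting $p$ and decreasing $N$, we may assume that $c_0\neq0$. For $l\leq0$, apply the automorphism of $\mathcal{R}$ that adds $2n_al$ to all parameters, and let $c_k^{[l]}$ be the image of $c_k$. By \eqref{eq:pair} and Lemma \ref{lem:span},
\[
\sum_{k=0}^Nc^{[l]}_k\psi_{k+l}=0,\qquad c_0^{[l]}\neq0 .
\]
By descending induction on $l$, every $\psi_l$ with $l\leq0$ lies in the span of $\psi_1,\dots,\psi_N$. The second assertion of Lemma \ref{lem:span} gives $N\geq\dim V_a$.
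\end{proof}

\begin{thebibliography}{HKOTY}

\bibitem[B]{B} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[DFK]{DFK} P.~Di~Francesco and R.~Kedem, \emph{$Q$-systems, heaps, paths and cluster positivity}, Comm. Math. Phys. \textbf{293} (2010), 727--802.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem[FL]{FL} L.~Francone and B.~Leclerc, \emph{Cluster structures on schemes of bands}, arXiv:2504.14012.

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, Comm. Math. Phys. \textbf{384} (2021), 1351--1407.

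\bibitem[GSV]{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Generalized B\"acklund-Darboux transformations for Coxeter-Toda flows from a cluster algebra perspective}, Acta Math. \textbf{206} (2011), 245--310.

\bibitem[HKOTY]{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada, \emph{Remarks on fermionic formula}, Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem[H1]{H1} D.~Hernandez, \emph{The Kirillov-Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. \textbf{596} (2006), 63--87; arXiv:math/0501202.

\bibitem[H2]{H2} D.~Hernandez, \emph{Kirillov-Reshetikhin conjecture: the general case}, Int. Math. Res. Not. (2010), 149--193; arXiv:0704.2838.

\bibitem[KR]{KR} A.~N.~Kirillov and N.~Yu.~Reshetikhin, \emph{Representations of Yangians and multiplicities of occurrence of the irreducible components of the tensor product of representations of simple Lie algebras}, J. Soviet Math. \textbf{52} (1990), 3156--3164.

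\bibitem[Ko]{Ko} B.~Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. \textbf{34} (1979), 195--338.

\bibitem[KOSY]{KOSY} A.~Kuniba, M.~Okado, J.~Suzuki and Y.~Yamada, \emph{Difference $L$ operators related to $q$-characters}, J. Phys. A \textbf{35} (2002), 1415--1435.

\bibitem[L1]{L1} C.-h.~Lee, \emph{Linear recurrence relations in $Q$-systems and difference $L$-operators}, J. Phys. A \textbf{48} (2015); arXiv:1412.1638.

\bibitem[L2]{L2} C.-h.~Lee, \emph{Linear recurrence relations in $Q$-systems via lattice points in polyhedra}, Transform. Groups \textbf{24} (2019); arXiv:1602.02347.

\bibitem[L3]{L3} C.-h.~Lee, \emph{On polyhedral formulas for Kirillov-Reshetikhin modules}, SIGMA (2026), Paper 064; arXiv:1901.00104.

\bibitem[Lin]{Lin} M.~S.~Lin, \emph{Generalized B\"acklund-Darboux transformations for Coxeter-Toda systems on simple Lie groups}, arXiv:2410.17568.

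\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[MRV]{MRV} D.~Masoero, A.~Raimondo and D.~Valeri, \emph{Bethe Ansatz and the spectral theory of affine Lie algebra-valued connections II. The non simply-laced case}, arXiv:1511.00895.

\bibitem[NK]{NK} W.~Nahm and S.~Keegan, \emph{Integrable deformations of CFTs and the discrete Hirota equations}, arXiv:0905.3776.

\bibitem[N]{N} H.~Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov-Reshetikhin modules of quantum affine algebras}, Represent. Theory \textbf{7} (2003), 259--274.

\bibitem[W]{W} H.~Williams, \emph{$Q$-systems, factorization dynamics, and the twist automorphism}, Int. Math. Res. Not. (2015); arXiv:1310.6624.

\end{thebibliography}
\end{document}
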